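# Optimal heat-bath algorithmic cooling with state-resets and single-qubit gates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heat-bath algorithmic cooling purifies a qubit by alternating control operations with relaxation. With single-qubit flips and correlated relaxations known as state-resets, the best known algorithm on $n$ qubits raises the polarization from $\tanh\xi$ to $\tanh[(2^n-1)\xi]$. Its optimality was left open. We show that it is not optimal for any $n\ge3$, and we find the exact limit. A new algorithm, based on a Gray code and using the same operations, reaches $\tanh\{[(n-1)2^{n-1}+1]\xi\}$. We prove that no protocol of state-resets and single-qubit gates does better, at any temperature. We also treat resets on at most $m$ qubits. For $m=2$, the setting of the Nuclear Overhauser Effect, the exact limit is $\tanh[(2n-1)\xi]$. Resets on about $\log_2n$ qubits already outperform the earlier algorithm, which needs resets on all $n$. For slightly larger resets, single-qubit flips asymptotically match arbitrary unitary control.

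## I. Introduction

Quantum computation and magnetic resonance both need qubits that are purer than their surroundings. Algorithmic cooling supplies them by moving entropy from a chosen qubit to others. Its limits show how much purity a given kind of control can extract from a given kind of relaxation.

Sørensen bounded the polarization available from unitary dynamics [1], and Schulman and Vazirani turned entropy compression into a scalable algorithm [2]. Boykin et al. added repeated contact with a bath, obtaining heat-bath algorithmic cooling (HBAC) [3]. When the bath resets individual qubits, the best method is the Partner Pairing Algorithm (PPA) [4]. On $n$ qubits with bath polarization $\tanh\xi$, it reaches $\tanh(2^{n-2}\xi)$ [5,6].

Rodríguez-Briones, Li, Peng, Mor, Weinstein and Laflamme went beyond this value by letting qubits relax jointly [7]. Their state-reset $\Gamma_m$ equilibrates $|0\rangle^{\otimes m}$ with $|1\rangle^{\otimes m}$ and generalizes the cross-relaxation behind the Nuclear Overhauser Effect (NOE) [8]. Their algorithm, SR$\Gamma_n$-HBAC, needs no unitary other than single-qubit flips and reaches $\tanh[(2^n-1)\xi]$. They asked whether it is optimal.

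Korzekwa and Lostaglio later found that it is optimal for two qubits, among Markovian rounds that return the auxiliary qubit to its thermal state [9]. They suggested extrapolating this structure to larger registers. Other work has changed the resources. Non-Markovian thermal operations can drive the polarization to one [10,11], and collision models have limits set by the size and memory of the colliding systems [12–14]. For the operations of Ref. [7], the value $2^n-1$ has, to our knowledge, not been improved.

In this paper we determine the exact cooling limit for those operations. The factor $2^n-1$ is replaced by $(n-1)2^{n-1}+1$, which is larger by a factor of about $n/2$. The earlier algorithm builds a product state one qubit at a time. Ours correlates the qubits and fixes the populations of basis states two at a time. The matching upper bound follows from a symmetry that all state-resets share. We then study resets on fewer qubits and compare with arbitrary unitary control. All results hold for every $\xi>0$.

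## II. Background

The register has $n\ge2$ qubits with equal energy gaps, and qubit 1 is the target. Each qubit starts in the thermal state, of polarization $\epsilon_b=\tanh\xi$. We write $\bar x$ for the bitwise complement of a string $x$.

Let $S$ be a set of $s$ qubits and let $a\in\{0,1\}^S$. The state-reset $\Gamma_{S,a}$ acts as the identity outside $S$. On $S$ it has the Kraus operators

$$
\sqrt{w_s}\,|a\rangle\langle a|,\quad \sqrt{w_s}\,|a\rangle\langle \bar a|,\quad \sqrt{1-w_s}\,|\bar a\rangle\langle a|,\quad \sqrt{1-w_s}\,|\bar a\rangle\langle \bar a|,\quad |b\rangle\langle b|\ \ (b\ne a,\bar a),
\tag{1}
$$

where $w_s=e^{s\xi}/(2\cosh s\xi)$. For $a=0\cdots0$ this is the operation $\Gamma_s$ of Ref. [7]. Any other $a$ is obtained by applying $X$ gates before and after it. The case $s=1$ is the usual qubit-reset.

A protocol is a finite sequence of gates and state-resets, without measurements or additional qubits. We say that polarization $\tanh(\mu\xi)$ has *gain* $\mu$. Let $\mu(n,m)$ be the supremum of the target's gain over protocols made of arbitrary single-qubit gates and resets on at most $m$ qubits. Let $\mu_{\rm all}(n,m)$ be the supremum when all $n$-qubit unitaries are allowed. In this notation, Ref. [7] shows that $\mu(n,n)\ge2^n-1$.

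A diagonal state is a distribution $p$ on strings. A *link* $u\to v$ of weight $s$ is the update

$$
p(u)\mapsto w_s\,[p(u)+p(v)],\qquad p(v)\mapsto(1-w_s)\,[p(u)+p(v)],
\tag{2}
$$

after which $p(u)/p(v)=e^{2s\xi}$. The reset $\Gamma_{S,a}$ applies the $2^{n-s}$ disjoint links $(a,y)\to(\bar a,y)$ simultaneously, one for each string $y$ on the qubits outside $S$.

Whenever $u\to v$ is one of these links, so is $\bar v\to\bar u$. We call it the *mirror* link. A link coincides with its mirror exactly when $s=n$.

## III. Cooling with state-resets and single-qubit gates

### A. Ladders of links

A *ladder* is a sequence of distinct strings $u_1,\dots,u_D$ joined by links $u_j\to u_{j+1}$ of weights $s_j$. A round applies all odd-numbered links and then all even-numbered ones. Repeated rounds conserve the total population of the ladder and converge to the unique distribution of that population satisfying

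$$
p(u_j)/p(u_{j+1})=e^{2s_j\xi}.
\tag{3}
$$

Appendix A proves that the $\ell_1$ error after $2D^2r$ rounds is at most $2D\,2^{-r}$, for any input.

Ladders are familiar from cooling with entangling gates [12,15], where permutations bring any desired pair of levels into contact with the bath. Without such gates there are two obstacles. Links cannot be applied separately from their mirrors. Also, a link of high weight flips almost every qubit, so a ladder of such links generally places the large populations on both values of the target.

### B. Gray-code HBAC for the three-qubit case

Let $\to$ denote a link of weight 2 and $\Rightarrow$ a link of weight 3. Consider the ladder

$$
000\to110\to011\to101\Rightarrow010\to100\to001\to111 .
$$

Its first and last links together form $\Gamma_{\{1,2\},00}$. The second and sixth form $\Gamma_{\{1,3\},10}$, and the third and fifth form $\Gamma_{\{1,2\},01}$. The central link is $\Gamma_{\{1,2,3\},101}$. No unwanted link is applied.

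By Eq. (3), the populations converge to $e^{f\xi}/Z$, where $Z$ is a normalization and

$$
f=15,\ 11,\ 7,\ 3,\ -3,\ -7,\ -11,\ -15
$$

along the ladder. The largest population lies on $000$, as desired. The second largest lies on $110$, where the target has the wrong value.

We now leave $000$ and $111$ untouched and run the remaining ladder in the opposite direction. We then repeat this step on shorter and shorter ladders:

| Stage | Ladder | Exponents $f$ fixed at its ends |
|---|---|---|
| 2 | $001\to100\to010\Rightarrow101\to011\to110$ | $\pm11$ |
| 3 | $011\to101\Rightarrow010\to100$ | $\pm7$ |
| 4 | $010\Rightarrow101$ | $\pm3$ |

Each stage restores the same population values on the strings it uses, in the reverse order. At the end, the strings $000,001,011,010$ carry the exponents $15,11,7,3$. The odds of the target being 0 are

$$
\frac{e^{15\xi}+e^{11\xi}+e^{7\xi}+e^{3\xi}}{e^{-15\xi}+e^{-11\xi}+e^{-7\xi}+e^{-3\xi}}=e^{18\xi}.
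$$

Its polarization is therefore $\tanh9\xi$, compared with $\tanh7\xi$ for SR$\Gamma_3$-HBAC.

### C. Gray-code HBAC for the $n$-qubit case

Our main result is that, for all $n\ge2$ and $\xi>0$,

$$
\boxed{\ \mu(n,n)=(n-1)2^{n-1}+1 .\ }
\tag{4}
$$

We give the algorithm here and prove the upper bound in Sec. III D.

Put $M=2^{n-1}$. Let $x_1,\dots,x_M$ list the strings with first bit 0 in the order of the reflected Gray code, starting from $0\cdots0$. Consecutive strings $x_j$ and $x_{j+1}$ differ at a single qubit $i_j$. Define

$$
\varphi_j=n+2(n-1)(M-j),\qquad
\pi(x_j)=\frac{e^{\varphi_j\xi}}{Z},\qquad
\pi(\bar x_j)=\frac{e^{-\varphi_j\xi}}{Z},
\tag{5}
$$

where $Z=Z_1$ and $Z_k=\sum_{j\ge k}2\cosh(\varphi_j\xi)$. We will prepare the distribution $\pi$.

The algorithm has stages $k=1,\dots,M$. In stage $k$, for $k\le j\le M$, set $y_j=x_j$ if $j-k$ is even and $y_j=\bar x_j$ otherwise. The stage equilibrates the ladder

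$$
y_k\to y_{k+1}\to\cdots\to y_M\Rightarrow\bar y_M\to\cdots\to\bar y_{k+1}\to\bar y_k .
\tag{6}
$$

The central link has weight $n$, and all the others have weight $n-1$.

This ladder can be implemented with the allowed operations. The strings $y_j$ and $y_{j+1}$ agree only at qubit $i_j$. Take $S$ to be all the other qubits and $a$ to be the restriction of $y_j$ to $S$. Then $\Gamma_{S,a}$ consists of exactly two links, $y_j\to y_{j+1}$ and $\bar y_{j+1}\to\bar y_j$. Their positions in (6) add up to the number of strings in the ladder, which is even, so they belong to the same half of a round. The central link is the $n$-qubit reset with $a=y_M$. Strings outside the ladder are unaffected.

Let $W_k$ be the total population on the ladder of stage $k$. Since $\varphi_j-\varphi_{j+1}=2(n-1)$ and $\varphi_M=n$, Eq. (3) shows that the stage converges to

$$
p(y_j)=W_k\frac{e^{\varphi_j\xi}}{Z_k},\qquad p(\bar y_j)=W_k\frac{e^{-\varphi_j\xi}}{Z_k}.
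\tag{7}
$$

We claim that $W_k=Z_k/Z$. This holds for $k=1$, because the first ladder contains every string. If it holds for $k$, then Eq. (7) gives $x_k=y_k$ and $\bar x_k$ their populations under $\pi$. These two strings are never touched again, and the remaining population is $W_{k+1}=Z_{k+1}/Z$. By induction, the output is $\pi$ for every diagonal input.

To find the polarization, put $\mu_*=(n-1)M+1$. Then $\varphi_j+\varphi_{M+1-j}=2\mu_*$, so

$$
\frac{\sum_j\pi(x_j)}{\sum_j\pi(\bar x_j)}
=\frac{\sum_je^{(2\mu_*-\varphi_{M+1-j})\xi}}{\sum_je^{-\varphi_j\xi}}
=e^{2\mu_*\xi}.
\tag{8}
$$

The target thus has polarization $\tanh(\mu_*\xi)$.

A finite protocol comes arbitrarily close to this value. Run each stage for $2\cdot4^nr$ rounds. Stochastic maps do not increase $\ell_1$ distance, so the errors of the $M$ stages add up to at most $4^n2^{-r}$. Each round uses at most $M$ resets. The polarization is therefore within $\delta$ of its limit after at most

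$$
\tfrac12\,16^n\left\lceil\log_2(4^n/\delta)\right\rceil
$$

resets, at any temperature.

### D. Optimality

Appendix B shows that every protocol with arbitrary single-qubit gates has the same output populations as a random mixture of protocols whose only gates are $X$. It therefore suffices to consider $X$ gates and diagonal states.

We construct a polytope that no protocol can leave. Majorization is used in this way in Refs. [12,16]. It allows all permutations of the populations, however, and gives only the weaker bound of Sec. IV C. We keep only the permutations that commute with complementation, which is an instance of majorization with respect to a reflection group [17].

We need one observation about a link $u\to v$ of weight $s$. Suppose that

$$
\bigl|\ln[p(u)/p(v)]\bigr|\ge2s\xi ,
\tag{9}
$$

and put $\theta=p(u)/[p(u)+p(v)]$. Then $w_s$ lies between $\theta$ and $1-\theta$, so $w_s=\lambda\theta+(1-\lambda)(1-\theta)$ for some $\lambda\in[0,1]$. On this input, the link has the same effect as doing nothing with probability $\lambda$ and exchanging $u$ with $v$ otherwise. The number $\lambda$ depends only on $s$, $\xi$ and the ratio $p(u)/p(v)$.

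Call a distribution a *vertex* if it has the form $p(x)=e^{f(x)\xi}/Z$, where $f(\bar x)=-f(x)$ and $f$ takes each of the values $\pm\varphi_1,\dots,\pm\varphi_M$ once. Let $\mathcal P$ be the convex hull of the vertices. A permutation of strings that commutes with complementation maps vertices to vertices. In particular, $X$ gates preserve $\mathcal P$.

We now show that every reset maps every vertex into $\mathcal P$.

*Resets on all $n$ qubits.* There is a single link $u\to\bar u$. It satisfies (9), because $|f(u)-f(\bar u)|\ge2\varphi_M=2n$. The output is a mixture of the vertex and its image under the transposition $(u\ \bar u)$, which is also a vertex.

*Resets on $s\le n-1$ qubits.* The links split into mirror pairs $u\to v$, $\bar v\to\bar u$, and different pairs occupy disjoint sets of four strings. Any two values of $f$ differ by at least $2(n-1)\ge2s$, so every link satisfies (9). Moreover,

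$$
f(\bar v)-f(\bar u)=f(u)-f(v).
$$

A link and its mirror therefore have the same $\lambda$. On the populations of their four strings, they act as a mixture of the identity and the double transposition $(u\ v)(\bar u\ \bar v)$. This permutation commutes with complementation. Making the choice independently for each mirror pair expresses the output as a mixture of vertices.

By linearity, every reset preserves $\mathcal P$. The thermal state belongs to $\mathcal P$, since it is obtained from any vertex by resetting each qubit. Hence every protocol ends in $\mathcal P$.

For a vertex, the probability that the target is 0 is a sum of $M$ entries of $\pi$. It is at most the sum of the $M$ largest, which is $\sum_j\pi(x_j)$. The same bound holds throughout $\mathcal P$. Together with Eq. (8), this proves Eq. (4).

The bound also covers randomized protocols and incomplete resets $(1-\eta)\,\mathrm{id}+\eta\,\Gamma_{S,a}$, since both are mixtures of the protocols just considered.

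## IV. Resets on a limited number of qubits

### A. Gray-code HBAC with resets on $m$ qubits

Joint relaxation of the whole register is a demanding resource. We now show that much smaller resets suffice. For $2\le m\le n$,

$$
\mu(n,m)\ \ge\ (m-1)\,2^{n-1}\left(1-n2^{-m}\right).
\tag{10}
$$

The algorithm prepares $\pi$ on $m$ qubits and then adds one qubit at a time. The added step is that of Ref. [7], except that the reset acts only on the new qubit and the $m-1$ leading qubits of the existing register.

Suppose that we can prepare a diagonal state $\sigma$ on $k\ge m$ qubits to any accuracy, using only those qubits. We begin the preparation by resetting each of them, so its output is uncorrelated with all other qubits. For $1\le t\le m-1$, define $T_t$ by

$$
\frac{\sigma(\text{first $t$ bits are all }0)}{\sigma(\text{first $t$ bits are all }1)}=e^{2T_t\xi},
\tag{11}
$$

and set $T_0=0$.

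Place a new qubit in front. Alternate the preparation of $\sigma$ with the reset on the first $m$ qubits whose favored pattern is $a=01\cdots1$. The new qubit then follows a two-state Markov chain with transition probabilities

$$
\begin{aligned}
1\to0&:\quad w_m\,\sigma(\text{first $m-1$ bits are all }0),\\
0\to1&:\quad (1-w_m)\,\sigma(\text{first $m-1$ bits are all }1).
\end{aligned}
$$

Both lie strictly between 0 and 1, so the chain converges. The limiting gain of the new qubit is $h=m+T_{m-1}$.

One last preparation of $\sigma$ leaves a product of the new qubit and $\sigma$. The enlarged register has

$$
T'_t=h+T_{t-1}.
\tag{12}
$$

Only finitely many repetitions are needed for any given accuracy, so approximate preparations of $\sigma$ suffice.

Appendix C evaluates the starting values and shows that the resulting gain on $n$ qubits is $g_n$, where

$$
\begin{gathered}
g_j=(m-1)2^{j-1}\quad(2\le j<m),\qquad g_m=(m-1)2^{m-1}+1,\\
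g_{k+1}=m+g_k+g_{k-1}+\cdots+g_{k-m+2}\quad(k\ge m).
\end{gathered}
\tag{13}
$$

It also derives Eq. (10) from this recursion. Similar recursions occur in the Fibonacci and $k$-bonacci algorithms, which use entangling gates [4,18].

For $m=3$, the gains on $3,4,5,6,\dots$ qubits are $9,16,28,47,\dots$, and they grow as powers of the golden ratio. For $n\ge9$ and $m=\lceil\log_2n\rceil+1$, we have $m\ge5$ and $n2^{-m}\le1/2$. Equation (10) then gives a gain of at least $2^n$. Resets of logarithmic size thus outperform SR$\Gamma_n$-HBAC.

### B. The limit of the Nuclear Overhauser Effect

For single-qubit relaxation and two-qubit cross-relaxation, the exact limit is

$$
\mu(n,2)=2n-1 .
\tag{14}
$$

Equation (13) with $m=2$ attains this value. For the upper bound, we repeat the argument of Sec. III D with a different polytope. Its vertices are the product states

$$
p(x)\propto\exp\Bigl(\xi\sum_ih_iz_i\Bigr),\qquad z_i=(-1)^{x_i},
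$$

where $x_i$ here denotes the $i$th bit of $x$ and $(h_1,\dots,h_n)$ is a signed permutation of $(1,3,\dots,2n-1)$. An $X$ gate changes one sign and so preserves the set of vertices.

Consider a reset of qubit $i$. All its links have the same population ratio, and $|h_i|\ge1$ implies (9). On a vertex, it acts as a mixture of the identity and a flip of qubit $i$.

Next consider a reset of qubits $i,j$ with pattern $a$, and put $\alpha_i=(-1)^{a_i}$ and $\alpha_j=(-1)^{a_j}$. All its links have logarithmic ratio $2\xi(\alpha_ih_i+\alpha_jh_j)$. Since $|h_i|$ and $|h_j|$ are distinct odd integers, (9) holds again. The reset acts as a mixture of the identity and the exchange of $a$ with $\bar a$ on these two qubits. This exchange is the map

$$
(z_i,z_j)\mapsto-\alpha_i\alpha_j\,(z_j,z_i),
$$

which sends vertices to vertices.

The polytope is therefore invariant, and it contains the thermal state as before. No vertex has gain above $2n-1$, which proves Eq. (14). With single-qubit control, exponential gain is thus possible with three-qubit resets and impossible with two-qubit resets.

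### C. Comparison with arbitrary unitaries

When all unitaries are allowed, the limit for $2\le m\le n$ is

$$
\mu_{\rm all}(n,m)=m\,2^{n-1}.
\tag{15}
$$

The upper bound is an application of the majorization bound of Clivaz et al. [12], whose short argument we recall. Let $\gamma$ be the state with eigenvalues $\gamma_j\propto e^{-2m\xi j}$, for $j=1,\dots,2^n$. Suppose that $\rho$ is majorized by $\gamma$, written $\rho\prec\gamma$.

A reset on $s\le m$ qubits can be realized with a fresh qubit in the state $\tau=\mathrm{diag}(w_s,1-w_s)$. One exchanges $|a\rangle|1\rangle$ with $|\bar a\rangle|0\rangle$, discards the fresh qubit, and dephases $S$. The $k$ largest eigenvalues of the output sum to at most the $2k$ largest eigenvalues of $\rho\otimes\tau$, and $\rho\otimes\tau\prec\gamma\otimes\tau$.

Since $\gamma_j(1-w_s)\ge\gamma_{j+1}w_s$, the $2k$ largest eigenvalues of $\gamma\otimes\tau$ sum to $\gamma_1+\cdots+\gamma_k$. The relation $\rho\prec\gamma$ is therefore preserved by resets, and also by unitaries. It holds for the thermal state, which is obtained from $\gamma$ by qubit-resets. The upper and lower halves of $\gamma$ have weight ratio $e^{2m2^{n-1}\xi}$, so the gain is at most $m2^{n-1}$.

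To attain the bound, take the ladder through all strings in binary order, with every weight equal to $m$. After conjugation by a permutation, $\Gamma_m$ applies any chosen $2^{n-m}$ disjoint links. Each half of a round contains at least $2^{n-1}-1\ge2^{n-m}$ disjoint links, and repeating a link changes nothing. Each half can therefore be covered by such resets. The ladder converges to $\gamma$, which proves Eq. (15).

For $n=m=2$ the gain is 4. This is consistent with Ref. [9], because our rounds do not return the auxiliary qubit to its thermal state.

Equations (10) and (15) give

$$
\left(1-\frac1m\right)\left(1-\frac n{2^m}\right)\le\frac{\mu(n,m)}{\mu_{\rm all}(n,m)}\le1 .
\tag{16}
$$

Whenever $m-\log_2n\to\infty$, single-qubit flips therefore achieve asymptotically the same gain as arbitrary unitaries. The table compares the gains for small registers.

| Method | Gain | $n=2$ | 3 | 4 | 5 | 6 |
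|---|---|---|---|---|---|---|
| PPA [5,6] | $2^{n-2}$ | 1 | 2 | 4 | 8 | 16 |
| SR$\Gamma_n$-HBAC [7] | $2^n-1$ | 3 | 7 | 15 | 31 | 63 |
| Gray-code HBAC, same operations as [7] | $(n-1)2^{n-1}+1$ | 3 | 9 | 25 | 65 | 161 |
| State-resets and all unitaries | $n2^{n-1}$ | 4 | 12 | 32 | 80 | 192 |

## V. Conclusion

We have found the exact cooling limit of state-resets with single-qubit gates, for every number of qubits and every bath temperature. With these operations, SR$\Gamma_n$-HBAC is optimal for two qubits and for no larger register. The optimal algorithm exceeds its gain by a factor of about $n/2$, and entangling gates could add only a further factor smaller than $n/(n-1)$. We have also found the exact limit for two-qubit resets, and shown that resets on slightly more than $\log_2n$ qubits make entangling gates asymptotically unnecessary.

As in Ref. [7], we have assumed equal gaps and relaxation channels that can be switched independently. Our algorithms use exponentially many resets, a number we have not tried to minimize. The exact value of $\mu(n,m)$ for $3\le m<n$ remains open. So does the exact limit with single-qubit gates when resets may connect arbitrary pairs of strings.

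## Appendix A: Convergence of a ladder

Let $C_j=p(u_1)+\cdots+p(u_j)$ and $C_0=0$. The total $C_D\le1$ is conserved. Link $j$ changes only $C_j$, according to

$$
C_j\mapsto w_{s_j}C_{j+1}+(1-w_{s_j})C_{j-1}.
$$

The distribution (3) with the same total is fixed by every link. The deviations $e_j$ from its cumulative sums obey the same update, with $e_0=e_D=0$ and $|e_j|\le1$ initially.

After $t$ rounds, $e_j$ equals the expected initial deviation at the endpoint of a random walk started at $j$. The walk passes through the $2t$ half-rounds in reverse order and is absorbed at $0$ and $D$. At position $i$, it waits if the current half-round does not contain link $i$. Otherwise it moves to $i+1$ with probability $w_{s_i}\ge1/2$ and to $i-1$ with the remaining probability. Until absorption, it makes at least one step per round.

A step from $i$ increases the expected squared position by $1+2i(2w_{s_i}-1)\ge1$. The squared position never exceeds $D^2$, so the expected number of steps before absorption is at most $D^2$ from any starting point. By Markov's inequality, the walk survives $2D^2$ steps with probability at most $1/2$. It therefore survives $2D^2r$ rounds with probability at most $2^{-r}$.

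It follows that $|e_j|\le2^{-r}$ after that many rounds. The error in $p(u_j)$ is $e_j-e_{j-1}$, so the $\ell_1$ error is at most $2D\,2^{-r}$.

## Appendix B: Reduction of single-qubit gates to flips

Let $\Delta_i$ dephase qubit $i$ in the computational basis. If $i\in S$, Eq. (1) gives

$$
\Gamma_{S,a}=\Delta_i\Gamma_{S,a}=\Gamma_{S,a}\Delta_i .
$$

If $i\notin S$, the reset commutes with every operation on qubit $i$. Inserting $\Delta_i$ at the start or the end of a protocol does not change its output populations.

Consider the gates on qubit $i$ between two consecutive resets that involve it, counting the start and the end of the protocol as such events. These gates commute with all other operations in that interval, so they combine into a single channel $\mathcal U(\rho)=U\rho U^\dagger$. By the identities above, we may replace it with

$$
\Delta_i\,\mathcal U\,\Delta_i=\Delta_i\left[(1-\kappa)\,\mathrm{id}+\kappa\,\mathcal X_i\right]\Delta_i,\qquad \kappa=|\langle1|U|0\rangle|^2,
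$$

where $\mathcal X_i$ is the channel that flips qubit $i$. Making this replacement for every qubit and every interval expresses the output populations as a mixture of those of protocols with the same resets and only $X$ gates.

## Appendix C: Precise calculation for resets on $m$ qubits

Start from the state $\pi$ of Eq. (5) on $m$ qubits. In the reflected Gray code, the strings beginning with $t$ zeros are $x_1,\dots,x_K$, where $K=2^{m-t}$. The strings beginning with $t$ ones are their complements.

Since $\varphi_1,\dots,\varphi_K$ is an arithmetic progression, the pairing used in Eq. (8) gives

$$
T_t=\frac{\varphi_1+\varphi_K}{2}=(m-1)(2^m-2^{m-t})+1=g_m+g_{m-1}+\cdots+g_{m-t+1}
$$

for $1\le t\le m-1$. By induction using Eq. (12), the register of $k$ qubits has $T_t=g_k+\cdots+g_{k-t+1}$, with $g$ defined by Eq. (13). In particular, its first qubit has gain $g_k$.

To bound $g_n$, define $c_j=(m-1)2^{j-1}$ for $2\le j\le m$, and

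$$
c_{k+1}=c_k+\cdots+c_{k-m+2}\qquad(k\ge m).
$$

Induction gives $c_k\le g_k$ and $c_k\le(m-1)2^{k-1}$. Put $b_k=c_k/[(m-1)2^{k-1}]$, so that $b_k\le1$. Then $b_m=1$ and $b_{m+1}=1-2\cdot2^{-m}$.

For $k\ge m+1$, subtracting consecutive instances of the recursion gives $c_{k+1}=2c_k-c_{k-m+1}$. Hence

$$
b_{k+1}=b_k-2^{-m}b_{k-m+1}\ge b_k-2^{-m}.
$$

It follows that $b_n\ge1-(n-m+1)2^{-m}\ge1-n2^{-m}$, which proves Eq. (10).

## References

[1] O. W. Sørensen, J. Magn. Reson. **93**, 648 (1991).

[2] L. J. Schulman and U. V. Vazirani, in *Proc. 31st ACM Symposium on Theory of Computing* (1999), p. 322.

[3] P. O. Boykin, T. Mor, V. Roychowdhury, F. Vatan, and R. Vrijen, Proc. Natl. Acad. Sci. USA **99**, 3388 (2002).

[4] L. J. Schulman, T. Mor, and Y. Weinstein, Phys. Rev. Lett. **94**, 120501 (2005); SIAM J. Comput. **36**, 1729 (2007).

[5] S. Raeisi and M. Mosca, Phys. Rev. Lett. **114**, 100404 (2015).

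[6] N. A. Rodríguez-Briones and R. Laflamme, Phys. Rev. Lett. **116**, 170501 (2016).

[7] N. A. Rodríguez-Briones, J. Li, X. Peng, T. Mor, Y. Weinstein, and R. Laflamme, New J. Phys. **19**, 113047 (2017), arXiv:1703.02999.

[8] A. W. Overhauser, Phys. Rev. **89**, 689 (1953); I. Solomon, Phys. Rev. **99**, 559 (1955).

[9] K. Korzekwa and M. Lostaglio, Phys. Rev. Lett. **129**, 040602 (2022), arXiv:2202.12616.

[10] M. Lostaglio, Á. M. Alhambra, and C. Perry, Quantum **2**, 52 (2018).

[11] Á. M. Alhambra, M. Lostaglio, and C. Perry, Quantum **3**, 188 (2019).

[12] F. Clivaz, R. Silva, G. Haack, J. B. Brask, N. Brunner, and M. Huber, Phys. Rev. Lett. **123**, 170605 (2019), arXiv:1903.04970.

[13] P. Taranto, F. Bakhshinezhad, P. Schüttelkopf, F. Clivaz, and M. Huber, Phys. Rev. Applied **14**, 054005 (2020).

[14] X. Hu and V. Scarani, Phys. Rev. A **112**, 042209 (2025).

[15] S. Raeisi, M. Kieferová, and M. Mosca, Phys. Rev. Lett. **122**, 220501 (2019).

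[16] G. Dirr, F. vom Ende, and T. Schulte-Herbrüggen, arXiv:1905.01224.

[17] M. L. Eaton and M. D. Perlman, Ann. Probab. **5**, 829 (1977).

[18] Y. Elias, J. M. Fernandez, T. Mor, and Y. Weinstein, Isr. J. Chem. **46**, 371 (2006), arXiv:0711.2964.
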